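\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The $\infty$-categories realized by Hom complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a small $\infty$-category is equivalent to a full
subcategory of graphs, with $\Hom$ complexes as mapping spaces, if and
only if the component of each identity morphism is contractible. The
finite families of finite graphs realize exactly the finite categories
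enriched in posets. We also construct, for each finite group $\Gamma$,
a graph $T$ whose $\Hom$ complexes realize all finite
$\Gamma$-complexes, free or not.
\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms from a graph $T$ to a graph $G$ are the vertices of a
space $\Hom(T,G)$. These spaces go back to Lov\'asz's work on Kneser's
conjecture \cite{Lov}, and their general theory was developed by Babson
and Kozlov \cite{BK}. A single $\Hom$ complex can be as complicated as
one likes. Csorba \cite{Cs} realized every finite free $\Z_2$-complex as
$\Hom(K_2,G)$, and Dochtermann \cite{DocU} realized every finite complex
as $\Hom(T,G)$, for any given finite connected $T$ with an edge. Free
$S_n$-complexes were realized as $\Hom(K_n,G)$ by Dochtermann and
Schultz \cite{DS}, and Matsushita \cite{Mat} treated equivariant
universality by means of model structures.

In these results the first variable is fixed. However, the $\Hom$
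complexes of a family of graphs are tied together by composition maps
\[
\Hom(H,K)\times\Hom(G,H)\longrightarrow\Hom(G,K),
\]
which are at the heart of the chromatic bounds in \cite{Sch,DS}. They
make any set of graphs into a simplicial category, that is, a model of
an $\infty$-category. One is led to ask which systems of spaces and
compositions occur. For sets of homomorphisms the answer is classical:
by the work of Hedrl\'in, Pultr and Vop\v enka, every small category is
a full subcategory of the category of graphs \cite{HP,VPH,PT}. We answer
the question for spaces of homomorphisms. There turns out to be exactly
one obstruction.

\begin{thm}\label{main}
A small simplicial category $\cC$ is realized by graphs if and only if,
for every object $a$, the component of the identity in $\cC(a,a)$ is
contractible. The graphs can be chosen connected and loopless.
\end{thm}

To realize $\cC$ means to find graphs $G_a$, possibly infinite, and
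equivalences $\Hom(G_a,G_b)\simeq\cC(a,b)$ that are coherently
compatible with composition (Definition~\ref{realize}). For example, a
topological monoid is weakly equivalent to a monoid $\Hom(G,G)$ exactly
when its identity component is weakly contractible. Any small simplicial
category becomes realizable once a disjoint identity is adjoined at each
object. On the other hand, the $\infty$-category of finite complexes is
not realizable, because of the rotations of the circle.

For finite graphs the answer is as follows.

\begin{thm}\label{finite}
A simplicial category with finitely many objects is realized by finite
graphs if and only if it is equivalent to a category enriched in finite
posets. In particular, the monoids $\Hom(G,G)$ of finite graphs are, up
to equivalence, exactly the finite ordered monoids.
\end{thm}

Dochtermann \cite[Question 4.2]{DocU} asked whether every
$\Aut(T)$-complex is equivariantly homotopy equivalent to some
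$\Hom(T,G)$. For actions that are not free this fails already for
$T=K_3$, since a point of $\Hom(K_3,G)$ fixed by the rotations is fixed
by all of $S_3$. Our construction shows that for every finite group some
$T$ does have this property.

\begin{thm}\label{equivariant}
For every finite group $\Gamma$ there is a finite connected graph $T$
with $\Aut(T)=\Gamma$ such that every finite simplicial complex with a
$\Gamma$-action is $\Gamma$-homotopy equivalent to $\Hom(T,G)$ for a
finite loopless graph $G$.
\end{thm}

For a finite graph the obstruction in Theorem~\ref{main} follows from
the theory of folds \cite{DocH}; compare the results on finite
$H$-spaces in \cite{Sto,JLS}. Folding does not suffice for infinite
graphs. We instead multiply together all lattice translates of a sphere
of endomorphisms, and obtain a torus that lies in a single simplex. For
the converse we replace $\cC$ by a category whose morphisms are words
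and whose mapping spaces are simplicial complexes. The difficulty is
that a simplex must then be determined by its vertices. We show that
this can fail only over invertible morphisms, where the hypothesis makes
the failure harmless. A version of the Yoneda lemma then produces the
graphs.

Section 2 contains definitions and background. Theorem~\ref{main} is
proved in Section 3, and the two results on finite graphs in Section 4.
Some open questions are collected in Section 5.

\section{Main objects of study}

Graphs are undirected, may have loops, and may be infinite.

\begin{defn}
The poset $\Hom(G,H)$ consists of the functions $\eta$ that assign to
each vertex $v$ of $G$ a nonempty set $\eta(v)\subseteq V(H)$, so that
$\eta(v)\times\eta(w)\subseteq E(H)$ whenever $v\sim w$. It is ordered
by pointwise inclusion. Composition is given by
$(\eta'\eta)(v)=\bigcup_{w\in\eta(v)}\eta'(w)$.
\end{defn}

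Composition is associative and order preserving. We identify a poset
with its nerve, and topological terms refer to geometric realizations.
A \emph{simplicial category} is a small category enriched in simplicial
sets, so a category enriched in posets is an example. The \emph{class}
of a simplex of $\cC(a,b)$ is its image in the ordinary category
$\pi_0\cC$. A component is \emph{invertible} if it is an isomorphism of
$\pi_0\cC$.

\begin{defn}\label{realize}
Two simplicial categories with the same objects are \emph{equivalent} if
they are joined by a zigzag of simplicial functors that are the identity
on objects and weak equivalences on mapping spaces. The graphs $G_a$
\emph{realize} $\cC$ if $\cC$ is equivalent to the category with mapping
spaces $\Hom(G_a,G_b)$.
\end{defn}

A \emph{complex} $K$ is an abstract simplicial complex, with finite
nonempty faces. We write $FK$ for its face poset, and $SK$ for the
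simplicial set whose $n$-simplices are the tuples $(v_0,\dots,v_n)$,
repetitions allowed, whose entries form a face. The natural map
$|SK|\to|K|$ is a homotopy equivalence.

\begin{defn}
A \emph{$\Delta$-category} is a small category $\cD$ in which each set
$\cD(a,b)$ is the vertex set of a complex, such that
$\sigma\tau=\{fg:f\in\sigma,\ g\in\tau\}$ is a face whenever $\sigma$
and $\tau$ are composable faces.
\end{defn}

A $\Delta$-category gives two simplicial categories, $S\cD$ and $F\cD$.

\begin{lemma}\label{SF}
The categories $S\cD$ and $F\cD$ are equivalent.
\end{lemma}

\begin{proof}
For a complex $K$, consider the bisimplicial set whose
$(m,n)$-simplices consist of faces
$\sigma_0\subseteq\dots\subseteq\sigma_m$ and vertices
$v_0,\dots,v_n\in\sigma_0$. For a fixed chain, the tuples form the
contractible simplicial set $S\sigma_0$. For a fixed tuple, the chains
form the nerve of a poset with a least element. Hence the diagonal maps
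to both $FK$ and $SK$ by weak equivalences. The construction is
compatible with composition in $\cD$.
\end{proof}

We use Quillen's fiber lemma \cite{Qui}: an order preserving map
$\pi:P\to Q$ is a homotopy equivalence if all the posets
$\pi^{-1}(Q_{\geq q})$, or all the posets $\pi^{-1}(Q_{\leq q})$, are
contractible. We also use that order preserving maps $\alpha\leq\beta$
are homotopic. From the classical theory we need only the existence of
mutually rigid graphs \cite{HP,VPH}; see also \cite{PT} and
\cite[Chapter 4]{HN}.

\begin{prop}\label{rigid}
For every set $I$ there are loopless graphs $R_i$, $i\in I$, each with
an edge, such that the only homomorphisms among them are the identities.
If $I$ is finite they can be chosen finite.
\end{prop}

We may assume that each $R_i$ is connected and has every vertex in a
triangle. To see this, start with twice as many graphs and keep a
subfamily in which all have a dominating vertex, or none does. In the
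first case we are done, since a rigid graph with an edge has no vertex
of degree at most one. In the second case add a dominating apex to each
graph. A homomorphism between these cones that sent the apex to
$v\in R_j$ would give, on replacing the value `apex' by $v$, a
homomorphism from $R_i$ into the closed neighborhood of $v$ in $R_j$.
This would be the identity, so $v$ would dominate $R_j$. Thus apexes go
to apexes, and the cones are again mutually rigid.

\section{Proof of the main theorem}

We prove Theorem~\ref{main} in the following form.

\begin{thm}
For a simplicial category $\cC$ the following are equivalent.
\begin{enumerate}
\item $\cC$ is realized by graphs.
\item The component of each identity of $\cC$ is contractible.
\item $\cC$ is equivalent to $S\cD$ for some $\Delta$-category $\cD$.
\item $\cC$ is realized by connected loopless graphs.
\end{enumerate}
\end{thm}

\begin{proof}
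Proposition~\ref{obstruction} shows that (1) implies (2). Given (2),
Lemma~\ref{strict} lets us assume that every invertible component of
$\cC$ is a point. Definition~\ref{words} then constructs a
$\Delta$-category $\cD$, and Lemmas~\ref{align} and \ref{equiv} give an
equivalence $S\cD\to\cC$. Proposition~\ref{graphs} shows that (3)
implies (4), and (4) clearly implies (1).
\end{proof}

We begin with the obstruction.

\begin{prop}\label{obstruction}
For every graph $G$, the component of the identity in $\Hom(G,G)$ is
contractible.
\end{prop}

\begin{proof}
Let $M$ be the monoid of endomorphisms of $G$. Call a finite nonempty
subset a face if its pointwise union lies in $\Hom(G,G)$. This makes $M$
a $\Delta$-category with one object. Taking unions gives a homotopy
equivalence $FM\to\Hom(G,G)$, because the fiber below $\eta$ consists of
all finite nonempty sets of homomorphisms below $\eta$. So it suffices
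to study the identity component $X$ of $|SM|$. This is a monoid in
compactly generated spaces, and in particular $\pi_1X$ is abelian. By
induction and the Hurewicz theorem, it is enough to show that the
Hurewicz map $\pi_nX\to H_nX$ is zero for each $n\geq1$.

Represent a class by a map $f:\R^n\to|M|$ that equals $1$ outside a
compact set. After rescaling, for each $z\in\Z^n$ the cube $z+[-1,1]^n$
is mapped into the open star of some vertex $\gamma(z)$. All but
finitely many $\gamma(z)$ equal $1$. If $x\in z+[0,1]^n$, the values of
$\gamma$ at the corners of this cube belong to the smallest face
containing $f(x)$. Hence they form a face $\sigma_z$. Triangulating
$\R^n$ as a product of lines, we extend $\gamma$ to a simplicial map
$\gamma:\R^n\to X$ that sends $z+[0,1]^n$ into $|S\sigma_z|$. A linear
homotopy in $|M|$ shows that $\gamma$ represents the same class as $f$.

For $\lambda\geq1$ put
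\[
\Phi_\lambda(s)=\prod_{z\in\Z^n}\gamma\big(\lambda(z+s)\big),
\qquad s\in\R^n,
\]
with the factors in lexicographic order. Locally in $(\lambda,s)$ only
finitely many factors differ from $1$, and the lexicographic order is
translation invariant. Therefore $\Phi_\lambda$ is a homotopy of maps
$\R^n/\Z^n\to X$.

For $s\in[0,1]^n$ the point $\Phi_1(s)$ lies in $|S\sigma|$, where
$\sigma=\prod_z\sigma_z$ is a single face. So $\Phi_1$ is null
homotopic. For large $\lambda$, the map $s\mapsto\gamma(\lambda s)$ is
supported in the open cube $(-\frac12,\frac12)^n$. Then $\Phi_\lambda$
is the degree one collapse of the torus onto $S^n$, followed by a
representative of our class. The class therefore vanishes in homology.
\end{proof}

We now turn to the converse. The first step is to collapse the
invertible components without disturbing the others.

\begin{lemma}\label{strict}
If the component of each identity of $\cC$ is contractible, then $\cC$
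is equivalent to a simplicial category whose mapping spaces are Kan
complexes and whose invertible components are points.
\end{lemma}

\begin{proof}
Let $\cP\to\cC$ be the diagonal of the standard free resolution
\cite{DK}. This is an equivalence, each category $\cP_n$ is free, and
degeneracies send generators to generators. For an isomorphism $g$ of
$\pi_0\cP$ let $N(g)$ be the corresponding component. Composition with a
representative of $g$ is a homotopy equivalence, so $N(g)$ is
contractible. Let $\overline{\cP}_n$ be the quotient of $\cP_n$ by the
congruence generated by collapsing each set $N(g)_n$ to one element. The
invertible components of $\overline{\cP}$ are points. We show that
$\cP\to\overline{\cP}$ is an equivalence. Taking singular complexes of
realizations then completes the proof.

The morphisms of $\cP_n$ are words, and we call a word invertible if its
class is. Observe that
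\begin{equation}\label{overlap}
\text{if $uv$ and $vw$ are invertible, then so is $uvw$.}
\end{equation}
Indeed, the class of the possibly empty word $v$ has a left and a right
inverse, so that $v$, $u$ and $w$ are all invertible. Consequently each
word can be written as $w_0x_1w_1\cdots x_kw_k$, where the $x_i$ are the
letters that lie in no invertible subword, and the possibly empty words
$w_i$ are invertible. If $g_i$ is the class of $w_i$, we call
$(g_0,x_1,g_1,\dots,x_k,g_k)$ the \emph{pattern} of the word. No product
$x_ig_i\cdots x_j$ with $i\leq j$ is invertible.

Replacing the $w_i$ by arbitrary elements of $N(g_i)_n$ does not change
the pattern. For if some $x_l$ came to lie in an invertible subword,
then by \eqref{overlap} we could enlarge that subword to contain each
$w_i$ that it meets, and some $x_ig_i\cdots x_j$ would be invertible.
Moreover every invertible subword lies within one $w_i$. It follows that
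two words are congruent exactly when they have the same pattern, and
that the congruence class with the above pattern is $\prod_iN(g_i)_n$.

Let $p$ be a nondegenerate $n$-simplex of $\overline{\cP}(a,b)$ with
this pattern, and put $N_p=\prod_iN(g_i)$. The map
\[
\Delta^n\times N_p\to\cP(a,b),\qquad
(\alpha,w_0,\dots,w_k)\mapsto
w_0\,\alpha^*(x_1)\,w_1\cdots\alpha^*(x_k)\,w_k
\]
covers $p:\Delta^n\to\overline{\cP}(a,b)$. If $\alpha:[m]\to[n]$ is
surjective, then $\alpha^*$ acts on patterns letter by letter, so this
map takes $\{\alpha\}\times(N_p)_m$ bijectively to the fiber over
$\alpha^*p$. Hence the preimage of the $n$-skeleton of
$\overline{\cP}(a,b)$ is obtained from the preimage of the
$(n-1)$-skeleton by attaching $\Delta^n\times N_p$ along
$\partial\Delta^n\times N_p$, once for each $p$. Each $N_p$ is
contractible, so the gluing lemma and induction on $n$ show that
$\cP(a,b)\to\overline{\cP}(a,b)$ is a weak equivalence.
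\end{proof}

Until the end of Lemma~\ref{equiv} we assume that $\cC$ has the form
given by Lemma~\ref{strict}. We need a simplicial version of relative CW
approximation.

\begin{lemma}\label{extend}
Let $K$ be a complex and $Y$ a Kan complex. Every map $SK\to Y$ extends
to a weak equivalence $SL\to Y$, for some complex $L$ that contains $K$
as a full subcomplex.
\end{lemma}

\begin{proof}
Attach cells to $|K|$ in the usual way until the map to $|Y|$ becomes a
weak equivalence. Attach each cell along a simplicial approximation of
its attaching map, as a simplicial mapping cylinder with a cone on the
free end; compare \cite[Theorem 2C.5]{Hat}. Every new face has a new
vertex, so $K$ is full in the resulting complex $L$. Since $Y$ is Kan,
the resulting map is homotopic to a simplicial map $SL\to Y$ extending
the given one.
\end{proof}

We construct $\Delta$-categories $\cD_0\subseteq\cD_1\subseteq\cdots$
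with the objects of $\cC$, together with compatible simplicial functors
$\varphi_r:S\cD_r\to\cC$. As an ordinary category each $\cD_r$ is free,
and $\cD_0$ has only identities.

\begin{defn}\label{words}
Suppose $\cD_{r-1}$ and $\varphi_{r-1}$ are given. By
Lemma~\ref{extend}, choose complexes $L_r(a,b)$ containing
$\cD_{r-1}(a,b)$ as full subcomplexes, and weak equivalences
$\psi_r:SL_r(a,b)\to\cC(a,b)$ extending $\varphi_{r-1}$. Form $\cD_r$ by
freely adjoining the following \emph{letters of rank $r$}: a letter
$[v]:a\to b$ for each vertex $v$ of $L_r(a,b)$, and two letters
$\langle_r$ and $\rangle_r$ from each object to itself. The
\emph{elementary faces of rank $r$} are
\begin{enumerate}
\item[(A)] the nonempty subsets of $\{1,\langle_r\}$ and of
$\{1,\rangle_r\}$;
\item[(B)] the sets of words of the form $[v]$ with $v\in L_r(a,b)$, or
$\langle_r\,v\,\rangle_r$ with $v\in\cD_{r-1}(a,b)$, such that the
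vertices $v$ that occur form a face of $L_r(a,b)$.
\end{enumerate}
The faces of $\cD_r$ are the nonempty subsets of products of elementary
faces of rank at most $r$.
\end{defn}

It remains to define $\varphi_r$. An $(n+1)$-tuple whose entries form an
elementary face of rank $s$ has a \emph{value} in $\cC_n$: the identity
for type (A), and $\psi_s(v_0,\dots,v_n)$ for type (B). We call the
tuple a \emph{column} if it has type (A) and some entry is not $1$, or
if it has type (B) and some entry is a letter $[v]$. Tuples are
multiplied entrywise, and we refer to the entries as \emph{rows}.

A simplex may factor into columns in several ways, since the letters
$\langle$ and $\rangle$ let the rows slide past one another. The next
lemma is the place where the hypothesis on $\cC$ is used.

\begin{lemma}\label{align}
Every simplex of $S\cD_r$ is a product of columns, and the product of
their values does not depend on the factorization. This defines a
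simplicial functor $\varphi_r:S\cD_r\to\cC$ that extends $\varphi_{r-1}$
and sends each tuple forming an elementary face to its value.
\end{lemma}

\begin{proof}
We use induction on $r$. A simplex is a product of tuples that form
elementary faces. If such a tuple is not a column, then it is either an
identity or has the form $(\langle_s\,v_i\,\rangle_s)_i$. In the latter
case $(v_i)_i$ is a simplex of $S\cD_{s-1}$, by fullness. The tuple is
then a product of columns whose values multiply to
$\varphi_{s-1}(v_0,\dots,v_n)$, which is its own value. So
factorizations exist. The last sentence of the lemma will follow from
independence, because values commute with simplicial operators.

Give each letter the class of its value in $\pi_0\cC$, and each word the
product of the classes of its letters. All rows of a product of columns
then have the same class, namely that of the product of the values.
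Consider two factorizations
\[
x=A_1\cdots A_p=B_1\cdots B_q .
\]
By induction on $p$, we may assume that $p,q\geq1$, that $p$ and $q$ are
not both $1$, and that
\begin{equation}\label{nocut}
A_1\cdots A_i\neq B_1\cdots B_j\qquad(0<i<p,\ 0<j<q).
\end{equation}
We claim that the class of $x$ is invertible. Both products of values
then lie in the same one-point component of $\cC$, so they are equal.

Suppose the class of $x$ has no right inverse. If the class of a word
has a right inverse, then so does the class of each prefix. Let $i<p$
and $j<q$ be the largest indices for which the classes of
$A_1\cdots A_i$ and $B_1\cdots B_j$ have right inverses. The columns
$A=A_{i+1}$ and $B=B_{j+1}$ do not have identity class. So they have
type (B), and all their rows are nonempty. In every row
$A_1\cdots A_{i+1}$ is strictly longer than $B_1\cdots B_j$, as
otherwise it would be a prefix of it. Likewise $B_1\cdots B_{j+1}$ is
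strictly longer than $A_1\cdots A_i$. Thus $A$ and $B$ occupy
overlapping subwords in every row of $x$.

Say that the rank $s$ of $A$ is at least the rank of $B$. Some row of
$A$ is a single letter of rank $s$. This letter occurs in $B$, so $B$
also has rank $s$. Each row of $A$ or $B$ is therefore a letter $[v]$ of
rank $s$, or a word $\langle_s\,v\,\rangle_s$ where all letters of $v$
have smaller rank. Two such subwords that overlap must coincide. Hence
$A$ and $B$ occupy the same subword in every row. By \eqref{nocut} this
forces $p=q=1$, a contradiction.

So the class of $x$ has a right inverse. The same argument with suffixes
gives a left inverse, and the claim follows.
\end{proof}

Let $\cD=\bigcup_r\cD_r$, and let $\varphi:S\cD\to\cC$ be the union of
the $\varphi_r$.

\begin{lemma}\label{equiv}
Each map $\varphi:S\cD(a,b)\to\cC(a,b)$ is a weak equivalence.
\end{lemma}

\begin{proof}
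The map $j_r:L_r(a,b)\to\cD(a,b)$, $v\mapsto[v]$, is simplicial, and
$\varphi\circ Sj_r=\psi_r$ is a weak equivalence. On $\cD_{r-1}(a,b)$
the inclusion is contiguous to $v\mapsto\langle_r\,v\,\rangle_r$, since
$\{1,\langle_r\}\,\sigma\,\{1,\rangle_r\}$ is a face for each face
$\sigma$. This map is in turn contiguous to $j_r$, by (B). So the
inclusion of any finite subcomplex of $\cD(a,b)$ factors up to homotopy
through some $j_r$. It follows that $\varphi$ is injective on components
and on homotopy groups. It is surjective because the $\psi_r$ are.
\end{proof}

The last step is to pass from an arbitrary $\Delta$-category $\cD$,
which we may take to be nonempty, to graphs. A \emph{$\cD$-module} $X$
is a contravariant functor from $\cD$ to sets in which each $X(c)$ is
the vertex set of a complex, such that $\rho\sigma$ is a face of $X(e)$
for all faces $\rho$ of $X(c)$ and $\sigma$ of $\cD(e,c)$. Here the
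action is written on the right. The basic examples are
$h_a=\cD(-,a)$.

\begin{defn}\label{gadget}
The graph $Y(X)$ has three layers of vertices, divided into
\emph{sorts}:
\begin{itemize}
\item the elements $u\in X(c)$, with one sort for each object $c$;
\item the pairs $(f,\tau)$, where $f\in\cD(e,c)$ and $\tau$ is a face of
$X(e)$, with one sort for each morphism $f$;
\item the faces $\sigma$ of $X(e)$, with one sort for each object $e$.
\end{itemize}
The vertex $(f,\tau)$ is adjacent to $u\in X(c)$ if $uf\in\tau$, and to
$\sigma$ if $\tau\subseteq\sigma$. There are no other edges.

Let $I$ be the set of sorts, which depends only on $\cD$. Fix graphs
$R_i$, $i\in I$, as in Proposition~\ref{rigid} and the paragraph after
it, and fix vertices $z_i\in R_i$. The graph $G(X)$ is obtained from the
disjoint union of $Y(X)$, the $R_i$, and a new vertex $o$, by joining
each $z_i$ to $o$ and to all vertices of sort $i$.
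\end{defn}

The graph $G(X)$ is connected and loopless, and it is finite when $\cD$
and $X$ are finite.

\begin{lemma}\label{sorts}
Restriction identifies $\Hom(G(X),G(X'))$ with the poset of sort
preserving elements of $\Hom(Y(X),Y(X'))$.
\end{lemma}

\begin{proof}
Every triangle of $G(X')$ lies in some $R_j$. So a homomorphism
$G(X)\to G(X')$ sends each $R_i$ into some $R_j$, and is the identity
there. It fixes $o$, the only common neighbor of the $z_i$. A vertex $y$
of sort $i$ goes to a neighbor of $z_i$. Now $Y(X)$ has no isolated
vertices, so $y$ has a neighbor of some sort $j\neq i$, and the image of
$y$ must have a common neighbor with $z_j$. This excludes $o$ and the
vertices of $R_i\setminus\{z_i\}$, so the image has sort $i$. We apply
this to all homomorphisms below a given element of $\Hom(G(X),G(X'))$.
Conversely, a sort preserving element extends by the identity.
\end{proof}

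The following is our version of the Yoneda lemma. For
$\eta\in\Hom(G(h_a),G(X))$ put $\pi(\eta)=\eta(1_a)$, where $1_a$ is
viewed in the first layer. This is a face of $X(a)$, since it is
contained in $\gamma$ for each $(1_a,\gamma)\in\eta(1_a,\{1_a\})$. Call
$\eta$ \emph{natural} if $\eta(u)=\pi(\eta)u$ for every $u$ in the first
layer.

\begin{lemma}\label{yoneda}
The map $\pi:\Hom(G(h_a),G(X))\to FX(a)$ is a homotopy equivalence, and
so is its restriction to the natural elements.
\end{lemma}

\begin{proof}
Fix a face $\rho$ of $X(a)$. We contract the fiber
$\{\eta:\rho\subseteq\pi(\eta)\}$. Each $\eta$ in the fiber satisfies
\begin{equation}\label{contains}
\rho\sigma\subseteq\beta\qquad
\text{for all $\sigma$ in the third layer and all $\beta\in\eta(\sigma)$.}
\end{equation}
Indeed, for $f\in\sigma$ there is a path $1_a\sim(f,\{f\})\sim\sigma$,
and any $(f,\gamma)\in\eta(f,\{f\})$ gives
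$\rho f\subseteq\gamma\subseteq\beta$.

We modify $\eta$ in four steps, each applied to an entire layer:
\begin{enumerate}
\item replace each $(f,\gamma)\in\eta(f,\tau)$ by
$(f,\gamma\cup\rho\tau)$;
\item replace $\eta(u)$ by the set $\rho u$;
\item replace $\eta(f,\tau)$ by the single vertex $(f,\rho\tau)$;
\item replace $\eta(\sigma)$ by the single vertex $\rho\sigma$.
\end{enumerate}
In step (1), if $\tau\subseteq\sigma$ and $\beta\in\eta(\sigma)$, then
$\gamma\cup\rho\tau\subseteq\beta$ by \eqref{contains}. This gives the
required edges to the third layer, and the case $\sigma=\tau$ shows that
$\gamma\cup\rho\tau$ is a face. Edges to the first layer persist because
$\gamma$ has grown. Step (2) is allowed because $uf\in\tau$ implies
$\rho uf\subseteq\rho\tau$. Step (3) is allowed for the same reason and
by \eqref{contains}. Step (4) is allowed because $\tau\subseteq\sigma$
implies $\rho\tau\subseteq\rho\sigma$.

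Let $t_k(\eta)$ be the result of the first $k$ steps. Each $t_k$ is an
order preserving self-map of the fiber. Since each layer is an
independent set, the pointwise union $t_{k-1}\cup t_k$ is also such a
map, and
\[
t_{k-1}\leq t_{k-1}\cup t_k\geq t_k .
\]
Thus the identity $t_0$ is homotopic to the constant map $t_4$. The
formulas in (2)--(4) also show that the fiber contains a natural
element. All these maps preserve natural elements, since
$\rho u\subseteq\pi(\eta)u$. Both claims now follow from the fiber
lemma.
\end{proof}

\begin{prop}\label{graphs}
For every $\Delta$-category $\cD$, the connected loopless graphs
$G(h_a)$ realize $S\cD$. They are finite if $\cD$ is finite.
\end{prop}

\begin{proof}
Let $\mathcal E(a,b)\subseteq\Hom(G(h_a),G(h_b))$ be the poset of
natural elements. Identities are natural, and composable natural
elements satisfy $(\eta'\eta)(u)=\pi(\eta')\pi(\eta)u$. So $\mathcal E$
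is a subcategory and $\pi:\mathcal E\to F\cD$ is a functor. By
Lemma~\ref{yoneda}, both this functor and the inclusions
$\mathcal E(a,b)\subseteq\Hom(G(h_a),G(h_b))$ are weak equivalences on
mapping spaces. Lemma~\ref{SF} completes the proof.
\end{proof}

\section{Finite graphs}

The category of words used above is infinite. For
Theorem~\ref{finite} we use another $\Delta$-category, made of
interlacing chains.

\begin{proof}[Proof of Theorem~\ref{finite}]
The condition is necessary because the $\Hom$ posets of finite graphs
are finite. Conversely, let $\cC$ be enriched in finite posets, and let
$k$ be at least twice the number of elements in the longest chain of any
$\cC(a,b)$.

For a poset $P$, let $K(P)$ be the complex whose vertices are the
sequences $x=(x_0\leq\dots\leq x_k)$, and whose faces are the sets
$\sigma$ with $x_i\leq y_{i+1}$ for all $x,y\in\sigma$ and all $i<k$.
With coordinatewise composition, the complexes $K(\cC(a,b))$ form a
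finite $\Delta$-category. Let $W(P)\subseteq SK(P)$ consist of the
tuples $(x^0,\dots,x^m)$ with
\[
x^0_0\leq\dots\leq x^m_0\leq x^0_1\leq\dots\leq x^m_1\leq\dots\leq x^m_k .
\]
Taking the coordinates with subscript $0$ gives a map $W(P)\to P$. The
maps $P\leftarrow W(P)\to SK(P)$ are natural and compatible with
products. By Proposition~\ref{graphs}, it suffices to show that they are
weak equivalences for $P=\cC(a,b)$.

We first construct a homotopy equivalence $\theta:|K(P)|\to|P|$. Let $Z$
be the poset of faces of the form $A_0\times\dots\times A_k$. Sending a
face to the product of its projections is a closure operator
$FK(P)\to Z$, and so a homotopy equivalence. For $A\in Z$, let $c(A)$ be
the chain of all $p$ such that some $A_i$ equals $\{p\}$. This chain is
nonempty. Indeed, if $|A_i|\geq2$ then all elements of $A_{i-1}$ are
strictly below all elements of $A_{i+1}$, and by the choice of $k$ this
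cannot happen for every $i$. So $c$ is an order reversing map from $Z$
to the poset of nonempty chains of $P$.

Fix a chain $p_0<\dots<p_n$, and consider the fiber of those $A$ for
which $c(A)$ contains it. All elements of all $A_i$ are comparable with
each $p_j$. For $j=0,\dots,n$ in turn, and for $i=k,k-1,\dots,j$ in
turn, replace $A_i$ by $\{\max(x,p_j):x\in A_i\}$. After round $j$ we
have $A_l=\{p_l\}$ for all $l\leq j$. Finally, replace
$A_{n+1},\dots,A_k$ in turn by $\{p_n\}$. Each step is order preserving
and changes one coordinate. Its result, and also the union of that
result with the previous stage, remain in the fiber: in round $j$ the
singletons $\{p_l\}$ with $l<j$ sit in coordinates that are not touched,
and those with $l\geq j$ are not changed. As in Lemma~\ref{yoneda}, the
fiber contracts to $(p_0,\dots,p_n,\dots,p_n)$. The fiber lemma now
gives the homotopy equivalence $\theta$.

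The simplicial set $W(P)$ is the $(k+1)$-fold edgewise subdivision of
the nerve of $P$. So there is a homeomorphism $|W(P)|\cong|P|$, natural
in $P$ \cite[Lemma 1.1]{BHM}. For every chain $C\subseteq P$ it carries
$|W(C)|$ into the simplex $|C|$. The same is true of the map
$|W(P)|\to|P|$ above, and of the composite
$|W(P)|\to|K(P)|\xrightarrow{\theta}|P|$. Both are therefore linearly
homotopic to the homeomorphism, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivariant}]
Regard $\Gamma$ as a $\Delta$-category with one object, whose faces are
the singletons. A module is then a complex $X$ with a right
$\Gamma$-action. Let $h$ be the module $\Gamma$ and put $T=G(h)$. In
$Y(h)$ the vertices $u$ and $\{v\}$ have a unique common neighbor, and
its sort is $u^{-1}v$. By Lemma~\ref{sorts}, the endomorphisms of $T$
are therefore exactly the left translations. So $\Aut(T)=\Gamma$.

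For $\eta\in\Hom(T,G(X))$ put
$\pi'(\eta)=\bigcup_{u\in\Gamma}\eta(u)u^{-1}$. The paths
$u\sim(u^{-1}v,\{v\})\sim\{v\}$ show that $\pi'(\eta)v\subseteq\beta$
for every $\beta\in\eta(\{v\})$. In particular $\pi'(\eta)$ is a face,
and $\pi':\Hom(T,G(X))\to FX$ is order preserving and equivariant.

Let $\Lambda$ be a subgroup of $\Gamma$ and $\rho$ a
$\Lambda$-invariant face. Every $\eta$ with $\rho\subseteq\pi'(\eta)$
satisfies \eqref{contains}. The maps $t_k$ and $t_{k-1}\cup t_k$ in the
proof of Lemma~\ref{yoneda} preserve the condition
$\rho\subseteq\pi'(\eta)$, and they preserve $\Lambda$-fixed elements.
So they contract the fiber of $\Hom(T,G(X))^\Lambda\to(FX)^\Lambda$
above $\rho$. Thus $\pi'$ is a homotopy equivalence on every fixed point
set, and hence a $\Gamma$-homotopy equivalence.
\end{proof}

\section{Further questions}

Finite graphs realize less than infinite ones, even when all mapping
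spaces are finite complexes. Consider the circle group with a disjoint
identity adjoined. By Theorem~\ref{main} it is equivalent to some
$\Hom(G,G)$. If $G$ were finite, the circle component would contain an
idempotent endomorphism $e$. The map $\eta\mapsto e\eta e$ is homotopic
to the identity on that component, and factors through the identity
component of $\Hom(e(G),e(G))$. This contradicts
Proposition~\ref{obstruction}.

\begin{question}
Is there a description of the categories in Theorem~\ref{finite} in
terms of homotopy invariants alone?
\end{question}

The classical embedding theorems also apply to many large categories
\cite{PT}, while our construction uses one sort for each morphism.

\begin{question}
Does Theorem~\ref{main} hold for large full subcategories of presentable
$\infty$-categories?
\end{question}

Finally, the graph $T$ in Theorem~\ref{equivariant} is built for the
purpose, and $K_3$ shows that some restriction on $T$ is needed.

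\begin{question}
For which finite graphs $T$ is every finite $\Aut(T)$-complex
equivariantly homotopy equivalent to some $\Hom(T,G)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} E. Babson and D. N. Kozlov, \emph{Complexes of graph
homomorphisms}, Israel J. Math. 152 (2006), 285--312.

\bibitem{BHM} M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The
cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. 111
(1993), 465--539.

\bibitem{Cs} P. Csorba, \emph{Homotopy types of box complexes},
Combinatorica 27 (2007), 669--682.

\bibitem{DocH} A. Dochtermann, \emph{Hom complexes and homotopy theory
in the category of graphs}, European J. Combin. 30 (2009), 490--509.

\bibitem{DocU} A. Dochtermann, \emph{The universality of Hom complexes},
arXiv:math/0702471.

\bibitem{DS} A. Dochtermann and C. Schultz, \emph{Topology of Hom
complexes and test graphs for bounding chromatic number}, Israel J.
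Math. 187 (2012), 371--417.

\bibitem{DK} W. G. Dwyer and D. M. Kan, \emph{Simplicial localizations
of categories}, J. Pure Appl. Algebra 17 (1980), 267--284.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge
University Press, 2002.

\bibitem{HP} Z. Hedrl\'in and A. Pultr, \emph{Symmetric relations
(undirected graphs) with given semigroups}, Monatsh. Math. 69 (1965),
318--322.

\bibitem{HN} P. Hell and J. Ne\v set\v ril, \emph{Graphs and
homomorphisms}, Oxford University Press, 2004.

\bibitem{JLS} W. A. Johnson, D.-W. Lee and P. C. Staecker, \emph{On
digital H-spaces}, arXiv:2408.10087.

\bibitem{Lov} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number,
and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem{Mat} T. Matsushita, \emph{Box complexes and homotopy theory of
graphs}, arXiv:1605.06222.

\bibitem{PT} A. Pultr and V. Trnkov\'a, \emph{Combinatorial, algebraic
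and topological representations of groups, semigroups and categories},
North-Holland, 1980.

\bibitem{Qui} D. Quillen, \emph{Homotopy properties of the poset of
nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{Sch} C. Schultz, \emph{Graph colorings, spaces of edges and
spaces of circuits}, Adv. Math. 221 (2009), 1733--1756.

\bibitem{Sto} R. E. Stong, \emph{Finite topological spaces}, Trans.
Amer. Math. Soc. 123 (1966), 325--340.

\bibitem{VPH} P. Vop\v enka, A. Pultr and Z. Hedrl\'in, \emph{A rigid
relation exists on any set}, Comment. Math. Univ. Carolinae 6 (1965),
149--155.

\end{thebibliography}

\end{document}
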